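\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb,mathrsfs}
\usepackage[margin=1.05in]{geometry}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\sR}{{\mathscr R}}
\newcommand{\sT}{{\mathscr T}}
\newcommand{\one}{{\bf 1}}
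\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\SM}{S_{\mathrm M}}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{The optimal remainder term for the\\ Data Processing Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Data Processing Inequality (DPI) and Strong Subadditivity (SSA) can be strengthened by a remainder term of the form $\D(\rho\|\widetilde\rho)$, where $\widetilde\rho$ is the state produced by a recovery map. Classically one may take $\D$ to be the relative entropy, and the result is an identity. We determine which $\D$ are possible in the quantum case. Let $\D$ be any function of two states that is monotone under completely positive trace preserving maps and has closed convex balls. We prove that $\D$ is a valid remainder for SSA, with some choice of recovery maps, if and only if
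$$\D(\rho\|\omega)\leq \SM(\rho\|\omega)\qquad\text{for all states }\rho,\omega\ ,$$
where $\SM$ is the measured relative entropy. The same is true of the DPI with recovery maps depending on the reference state. Thus the measured relative entropy bounds of Brand\~ao, Harrow, Oppenheim and Strelchuk and of Sutter, Berta and Tomamichel imply every other bound of this form.

Carlen and Vershynina asked whether the Umegaki relative entropy is a valid remainder if one accepts a worse constant. It is not, for any constant and any recovery map, already on two qubits. Nor can the fidelity in the Fawzi--Renner inequality be replaced by a sandwiched R\'enyi relative entropy of any order above $1/2$. We also show that the averaged rotated Petz map is the only map achieving the optimal remainder when the reference state commutes with its restriction. Finally, the Umegaki remainder holds with constant one for a given reference state exactly when a conditional expectation onto the subalgebra preserves that state.
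\end{abstract}

\section{Introduction}

\subsection{Remainder terms for the Data Processing Inequality}

All Hilbert spaces in this paper are finite dimensional, and we identify states with density matrices. Let $\cN\subset\cM\subset M_n(\C)$ be von Neumann algebras containing the identity $\one$. For a state $\rho\in\cM$, let $\rho_\cN$ be its image under the tracial conditional expectation onto $\cN$. The Umegaki relative entropy is $S(\rho\|\sigma)=\Tr[\rho(\log\rho-\log\sigma)]$. For faithful $\sigma$, the Data Processing Inequality (DPI) \cite{L74} asserts the non-negativity of the {\em deficit}
\begin{equation}\label{deficit}
\delta(\rho,\sigma):=S(\rho\|\sigma)-S(\rho_\cN\|\sigma_\cN)\ .
\end{equation}

\begin{example}\label{tensor}
Let $\cM=\cB(\cH_2\otimes\cH_3)$ and $\cN=\cB(\cH_2)\otimes\one$. We identify $\rho_\cN$ with the marginal $\rho_2$, and maps on $\cN$ with maps on $\cB(\cH_2)$. With $S(\rho)$ denoting the von Neumann entropy,
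\begin{equation}\label{deficit2}
\delta(\rho,\sigma)=S(\rho_2)-S(\rho)-\Tr[\rho(\log\sigma-\log\sigma_2\otimes\one)]\ .
\end{equation}
\end{example}

For a state $\gamma$ on $\cH_1\otimes\cH_2\otimes\cH_3$, Strong Subadditivity (SSA) \cite{LR73} asserts the non-negativity of the conditional mutual information
\begin{equation}\label{cmi}
I(\gamma):=S(\gamma_{12})+S(\gamma_{23})-S(\gamma_{123})-S(\gamma_2)\ .
\end{equation}

By a theorem of Petz \cite{P86}, $\delta(\rho,\sigma)$ vanishes exactly when $\rho=\sR_\sigma(\rho_\cN)$, where $\sR_\sigma$ is the completely positive trace preserving (CPTP) map
$$\sR_\sigma(X)=\sigma^{1/2}\sigma_\cN^{-1/2}X\sigma_\cN^{-1/2}\sigma^{1/2}\ .$$
Likewise, $I(\gamma)$ vanishes exactly when a CPTP map acting on the second system alone takes $\gamma_{12}$ to $\gamma$. One is led to look for inequalities
\begin{equation}\label{form}
\delta(\rho,\sigma)\geq \D(\rho\,\|\,\sR(\rho_\cN))\qquad\text{and}\qquad
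I(\gamma)\geq \D(\gamma\,\|\,(\id\otimes\sR)(\gamma_{12}))\ ,
\end{equation}
in which $\sR$ is a CPTP {\em recovery map} and $\D$ is a measure of distinguishability, to be taken as large as possible.

Fawzi and Renner \cite{FR15} proved the second inequality with $\D=-\log F$, where $F(\rho,\omega)=\|\rho^{1/2}\omega^{1/2}\|_1^2$ is the fidelity. Brand\~ao, Harrow, Oppenheim and Strelchuk \cite{BHOS15} replaced $-\log F$ by the larger {\em measured relative entropy} $\SM$. Corresponding results for the DPI were obtained in \cite{W15,JRSWW18,STH16,SBT17}. It was asked in \cite{LW18,BHOS15} whether one can go on to $\D=S$, and Fawzi and Fawzi \cite{FF18} found numerical counterexamples. Carlen and Vershynina \cite{CV20} bounded the deficit below by a state dependent multiple of $\|\rho-\sR_\sigma(\rho_\cN)\|_1^4$. They posed the problem of proving a relative entropy remainder, allowing a constant smaller than the classical one. Their question is a case of a more general one: For which $\D$ is \eqref{form} true?

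\subsection{Main results}

We answer this question for all $\D$ that are monotone and have closed convex balls. There is a largest valid remainder, and it is $\SM$. This is Theorem~\ref{main}, which is proved in Section~\ref{Sec:Opt}. It reduces the validity of a proposed recovery inequality, which involves systems of all sizes and an optimization over recovery maps, to a comparison of two functions of a pair of states.

We then fix the reference state $\sigma$. Theorem~\ref{unique}, proved in Section~\ref{Sec:Struc}, shows that when $\sigma$ commutes with $\sigma_\cN$, only one recovery map achieves the optimal remainder. Theorem~\ref{tak}, proved in Section~\ref{Sec:Exp}, identifies all $\sigma$ for which the Umegaki remainder holds.

The consequences of Theorem~\ref{main} for the Umegaki and R\'enyi relative entropies are Corollaries~\ref{umegaki} and~\ref{renyi}. These are proved in Section~\ref{Sec:Ren}, along with the explicit examples of Theorem~\ref{qubits}.

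To explain what has to be proved, we first look at the commutative case.

\subsection{The classical remainder and the measured relative entropy}

If $\rho$ and $\sigma$ are probability densities on a product of two finite sets, the Petz map is multiplication by the conditional density $\sigma(z|y)$, and
\begin{equation}\label{classical}
\delta(\rho,\sigma)=\sum_{y,z}\rho(y,z)\log\frac{\rho(z|y)}{\sigma(z|y)}=S(\rho\,\|\,\sR_\sigma(\rho_\cN))\ .
\end{equation}
The classical relative entropy $S(p\|q)=\sum_jp_j\log(p_j/q_j)$ has many quantum extensions that are monotone under CPTP maps. The smallest is the measured relative entropy \cite{D86},
\begin{equation}\label{SMdef}
\SM(\rho\|\omega):=\sup\ S(p\|q)\ ,\qquad p_j=\langle e_j,\rho e_j\rangle\ ,\quad q_j=\langle e_j,\omega e_j\rangle\ ,
\end{equation}
where the supremum is over orthonormal bases $\{e_j\}$. Berta, Fawzi and Tomamichel \cite[Lemma 1 and Theorem 2]{BFT17} showed that general measurements give the same supremum, and that
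\begin{equation}\label{var}
\SM(\rho\|\omega)=\sup_{X>0}\ \big\{\Tr[\rho\log X]+1-\Tr[\omega X]\big\}\ .
\end{equation}
One has $-\log F\leq\SM\leq S$; the first inequality holds because the fidelity is attained by a measurement \cite{FC95}.

Define $\beta_0(t)=\frac{\pi}{2}(\cosh(\pi t)+1)^{-1}$. The {\em averaged rotated Petz map} of \cite{JRSWW18} is
\begin{equation}\label{twirl}
\widetilde\sR_\sigma(X)=\int_\R\beta_0(t)\,\sigma^{\frac{1+it}{2}}\sigma_\cN^{-\frac{1+it}{2}}\,X\,\sigma_\cN^{-\frac{1-it}{2}}\sigma^{\frac{1-it}{2}}\,{\rm d}t\ .
\end{equation}
Sutter, Berta and Tomamichel \cite{SBT17} proved that for all states $\rho$,
\begin{equation}\label{SBT}
\delta(\rho,\sigma)\geq\SM(\rho\,\|\,\widetilde\sR_\sigma(\rho_\cN))\ .
\end{equation}
The theorem of \cite{BHOS15} says that for each $\gamma$ there is a CPTP map $\sR:\cB(\cH_2)\to\cB(\cH_2\otimes\cH_3)$ with
\begin{equation}\label{BHOS}
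I(\gamma)\geq\SM(\gamma\,\|\,(\id\otimes\sR)(\gamma_{12}))\ .
\end{equation}

By \eqref{classical}, there is equality in \eqref{SBT} for classical states. This gives no information about how large a remainder may be on non-commuting pairs, and it is only there that the quantum relative entropies differ. To show that $\SM$ cannot be increased at an arbitrary pair $(\rho,\omega)$, we need a recovery problem that contains an intact copy of $\rho$, off-diagonal entries included, while its deficit is no more than the classical relative entropy of two diagonals. We must also control every recovery map. Even classically, a map that alters the second system can do much better than the Petz map \cite{SR18}.

\subsection{Admissible remainders and optimal recovery maps}

\begin{definition}\label{divdef}
A {\em divergence} $\D$ assigns a number $\D(\rho\|\omega)\in[0,\infty]$ to each pair of states on a common Hilbert space, in such a way that:

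\smallskip
\noindent{\it (D1)} $\D(\Phi(\rho)\|\Phi(\omega))\leq\D(\rho\|\omega)$ for every CPTP map $\Phi$.

\smallskip
\noindent{\it (D2)} For each $\rho$ and each $r\geq0$, the set of states $\{\omega:\D(\rho\|\omega)\leq r\}$ is closed and convex.
\end{definition}

Examples are the trace distance, the Umegaki and Belavkin--Staszewski relative entropies, and the Petz, sandwiched and $\alpha$-$z$ R\'enyi relative entropies in the ranges where they satisfy {\it (D1)}. A continuous non-decreasing function $[0,\infty]\to[0,\infty]$ of a divergence is again a divergence. We do not assume additivity, or any particular values on commuting pairs. Our main result is the following.

\begin{theorem}\label{main}
For a divergence $\D$, the following are equivalent:

\smallskip
\noindent{\it (1)} For every tripartite state $\gamma$ there is a CPTP map $\sR:\cB(\cH_2)\to\cB(\cH_2\otimes\cH_3)$ such that
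$$I(\gamma)\geq\D(\gamma\,\|\,(\id\otimes\sR)(\gamma_{12}))\ .$$

\noindent{\it (2)} For all $\cN\subset\cM$ and every faithful state $\sigma\in\cM$ there is a CPTP map $\sR:\cN\to\cM$ such that for all states $\rho\in\cM$,
$$\delta(\rho,\sigma)\geq\D(\rho\,\|\,\sR(\rho_\cN))\ .$$

\noindent{\it (3)} $\D(\rho\|\omega)\leq\SM(\rho\|\omega)$ for all states $\rho$ and $\omega$.
\end{theorem}

We call such a divergence {\em admissible}. That {\it (3)} implies {\it (1)} and {\it (2)} is the content of \eqref{BHOS} and \eqref{SBT}; the two converses are new. The map in {\it (1)} may depend on all of $\gamma$. The states used to prove the converses are classical on the first and third systems, and $\sigma$ is diagonal in a product basis, so nothing is gained by restricting to such states.

By {\it (D1)}, a divergence that equals the relative entropy on commuting pairs is at least $\SM$. Theorem~\ref{main} therefore shows that {\em among divergences extending the classical relative entropy, $\SM$ is the only admissible one}. For the Umegaki relative entropy the failure cannot be repaired by a constant factor, nor by an additive constant:

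\begin{corollary}\label{umegaki}
For no $c>0$ is $cS$ admissible, and for no $C<\infty$ is $\max\{S-C,0\}$ admissible. In particular, the relative entropy of recovery $\min_\sR S(\gamma\|(\id\otimes\sR)(\gamma_{12}))$ can exceed $I(\gamma)$ by an arbitrarily large factor, and it can exceed $I(\gamma)$ by an arbitrarily large amount.
\end{corollary}

For $0<\alpha<1$, the $\alpha$-$z$ R\'enyi relative entropy \cite{AD15} is
\begin{equation}\label{az}
S_{\alpha,z}(\rho\|\omega)=\frac{1}{\alpha-1}\log\Tr\Big[\big(\rho^{\frac{\alpha}{2z}}\omega^{\frac{1-\alpha}{z}}\rho^{\frac{\alpha}{2z}}\big)^z\Big]\ .
\end{equation}
It satisfies {\it (D1)} exactly when $z\geq\max\{\alpha,1-\alpha\}$, and then the trace in \eqref{az} is jointly concave \cite{H13,Z20}, so that {\it (D2)} holds as well. The cases $z=1$ and $z=\alpha$ are the Petz and the sandwiched R\'enyi relative entropies, and $S_{1/2,1/2}=-\log F$.

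\begin{corollary}\label{renyi}
Let $0<\alpha<1$ and $z\geq\max\{\alpha,1-\alpha\}$. Then $S_{\alpha,z}$ is admissible if and only if $z=1-\alpha$, and in that case $S_{\alpha,z}\leq-\log F$. In general, the largest $c$ for which $cS_{\alpha,z}$ is admissible satisfies
\begin{equation}\label{cbounds}
\frac{1-\alpha}{z}\leq c\leq 2\,\frac{1-\alpha}{z}\ .
\end{equation}
\end{corollary}

Orders $\alpha>1$ are excluded by {\it (3)} on commuting pairs. Hence the order $1/2$ in the Fawzi--Renner inequality is the largest possible in the sandwiched family. Moreover, no Petz R\'enyi relative entropy of order $\alpha\in(0,1)$ is admissible, so that $F$ cannot be replaced by $(\Tr[\rho^{1/2}\omega^{1/2}])^2$.

The proof of Theorem~\ref{main} uses large Hilbert spaces. For constant multiples of $S$ there are also counterexamples in the smallest dimensions, and these apply even to recovery maps that depend on both $\rho$ and $\sigma$.

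\begin{theorem}\label{qubits}
Let $0<x\leq 1/100$.

\smallskip
\noindent{\it (1)} There are states $\rho,\sigma$ on $\C^2\otimes\C^2$, with $\sigma$ faithful, such that $\delta(\rho,\sigma)\leq x$ in the setting of Example~\ref{tensor}, while every positive trace preserving map $\sR$ with $\sR(\sigma_2)=\sigma$ satisfies
$$S(\rho\,\|\,\sR(\rho_2))\geq\tfrac{1}{400}\,x\log(1/x)\ .$$

\noindent{\it (2)} There is a state $\gamma$ on $\C^2\otimes\C^2\otimes\C^2$ such that $I(\gamma)\leq x$, while every CPTP map $\sR$ satisfies
$$S(\gamma\,\|\,(\id\otimes\sR)(\gamma_{12}))\geq\tfrac{1}{400}\,x\log(1/x)\ .$$
\end{theorem}

We turn to a fixed reference state. The density $\beta_0$ in \eqref{twirl} comes from complex interpolation, and one might suspect that it is an artifact of the method. The next theorem shows that the inequality \eqref{SBT} itself forces it.

\begin{theorem}\label{unique}
Let $\sigma\in\cM$ be a faithful state that commutes with $\sigma_\cN$. If $\sR:\cN\to\cM$ is a positive trace preserving map such that $\delta(\rho,\sigma)\geq\SM(\rho\|\sR(\rho_\cN))$ for all states $\rho\in\cM$, then $\sR=\widetilde\sR_\sigma$.
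\end{theorem}

By Takesaki's Theorem \cite{T72}, there is a conditional expectation of $\cM$ onto $\cN$ preserving a faithful state $\sigma$ if and only if $\sigma\cN\sigma^{-1}\subset\cN$. It is well known that the classical identity \eqref{classical} persists in this case. We show that in no other case does it survive even as an inequality, whatever recovery map is used.

\begin{theorem}\label{tak}
Let $\sigma\in\cM$ be a faithful state. There is a positive trace preserving map $\sR:\cN\to\cM$ such that $\delta(\rho,\sigma)\geq S(\rho\|\sR(\rho_\cN))$ for all states $\rho\in\cM$ if and only if $\sigma\cN\sigma^{-1}\subset\cN$. In that case $\sR=\sR_\sigma$, and there is equality for all $\rho$.
\end{theorem}

We end the introduction with the limits of these results and their relation to other work. Theorem~\ref{main} concerns bounds of the form \eqref{form}, which compare one copy of a state with one recovered state. Bounds of other forms can be numerically larger. These include the regularized bound of \cite{BHOS15}, the bounds of \cite{JRSWW18,RAW26} that average an error over the rotation parameter, and Yang's exact integral formula for the deficit \cite{Y26}. In {\it (2)} of Theorem~\ref{main} the recovery map depends on $\sigma$ and not on $\rho$, as the Petz map does. If it may depend on both, subject only to $\sR(\sigma_\cN)=\sigma$, then Theorem~\ref{qubits} still excludes $cS$, but we do not determine the largest remainder. Finally, we do not address the other problem raised in \cite{CV20}, on trace norm bounds for the unrotated Petz map; see \cite{Y26} for recent results on it.

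\section{Optimality of the measured remainder}\label{Sec:Opt}

The converse implications in Theorem~\ref{main} both come from the following construction. Let $e_1,\dots,e_d$ be an orthonormal basis of $\C^d$, and write $X_{jk}=\langle e_j,Xe_k\rangle$.

\begin{theorem}\label{real}
Let $\rho$ be a state on $\C^d$ and let $p_j=\rho_{jj}$. Let $q$ be a probability vector with $S(p\|q)<\infty$, and let $\epsilon>0$. Then there are Hilbert spaces $\cH_2$ and $\cH_3$, a faithful state $\sigma$ on $\cH_2\otimes\cH_3$, a finite probability space $(\cA,\bP)$, and for each $a\in\cA$ a state $\rho^a$ on $\cH_2\otimes\cH_3$ and a CPTP map $\Theta_a:\cB(\cH_2\otimes\cH_3)\to M_d(\C)$, with the following properties.

\smallskip
\noindent{\it (a)} $\Theta_a(\rho^a)=\rho$ for every $a$.

\smallskip
\noindent{\it (b)} $\E\,\delta(\rho^a,\sigma)\leq S(p\|q)+\epsilon$, and $\bP\{\delta(\rho^a,\sigma)>S(p\|q)+\epsilon\}\leq\epsilon$.

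\smallskip
\noindent{\it (c)} For every positive trace preserving map $\sR:\cB(\cH_2)\to\cB(\cH_2\otimes\cH_3)$, the state
\begin{equation}\label{omegaR}
\omega^\sR:=\E\,\Theta_a(\sR(\rho^a_2))
\end{equation}
satisfies $\omega^\sR_{jj}\leq q_j+\epsilon$ for $j=1,\dots,d-1$.
\end{theorem}

The vector $e_d$ is exceptional only because $\Theta_a$ returns it when its input fails a check.

The idea is as follows. We embed $\C^d$ at a random height $s$ in a ladder, placing $e_j$ on the rung $s-m_j$, where $m_j$ is nearly proportional to $\log(p_j/q_j)$. Low heights are exponentially more likely than high ones. An observer who sees the rung but not $s$ then assigns to $j$ a probability close to $q_j$. The second system consists of many independent ladders, and the third points to one of them, with a preference for large $s$. The pointer does not depend on $j$, so it leaves $\rho$ intact. A recovery map has to choose a ladder without knowing $s$. Random tags ensure that it gains nothing by altering the ladder it chooses.

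Two of these ingredients are borrowed. Selecting one of many independent samples with probability proportional to a likelihood ratio is the likelihood encoder of \cite{SCP16}, and is closely related to the convex split lemma \cite{ADJ17}. Ladders on which a level shift can be made without loss of coherence are used in quantum thermodynamics \cite{A14}.

\begin{proof}[Proof of Theorem~\ref{real}]
{\it Step 1: Parameters.} Let $\theta=e^{\epsilon/3}$. If $p_j>0$, then $q_j>0$, and we let $m_j$ be the least integer with $\theta^{m_j}\geq p_j/q_j$. If $p_j=0$, let $m_j=0$. Then
\begin{equation}\label{round}
\widetilde q_j:=p_j\theta^{-m_j}\leq q_j\qquad\text{and}\qquad
0\leq\kappa:=\sum_{j=1}^dp_jm_j\log\theta\leq S(p\|q)+\frac\epsilon3\ .
\end{equation}
Let $m=\max_j|m_j|$. Choose integers $J\geq 3(2m+1)/\epsilon$ and $T\geq\max\{d,1+2/\epsilon\}$. Put
$$U=\{1-m,\dots,J+m\}\ ,\qquad B=U\times\{1,\dots,T\}\ ,\qquad c=\Big(\sum_{u\in U}\theta^{-u}\Big)^{-1}\ .$$
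Let $\cK$ have the orthonormal basis $\{|b\rangle:b\in B\}$. For $b=(u,v)$ we call $u$ the rung and $v$ the tag. Define a faithful state $\xi$ and a positive operator $G$ on $\cK$ by
$$\xi=\sum_{b\in B}\xi(b)\pr{b}\ ,\qquad \xi(u,v)=\frac{c\,\theta^{-u}}{T}\ ,\qquad G|u,v\rangle=\theta^u|u,v\rangle\ .$$

\medskip
\noindent{\it Step 2: One ladder.} We define a random letter $x$ and a state $\rho_x$ on $\cK$. Letters are of two kinds.

An {\em active} letter is a triple $x=(s,t,\zeta)$, where $s\in\{1,\dots,J\}$, $t=(t_1,\dots,t_d)$ is a list of distinct tags, and $\zeta\in\{-1,1\}^d$. The probability of an active letter with height $s$ is $c\,\theta^{-s}$. Given $s$, the list $t$ and the signs $\zeta$ are uniformly distributed and independent. Set
$$b_j(x)=(s-m_j,t_j)\ ,\qquad V_xe_j=\zeta_j|b_j(x)\rangle\ ,\qquad\rho_x=V_x\rho V_x^*\ .$$
Since the tags are distinct, $V_x:\C^d\to\cK$ is an isometry. Let $\chi_j(u)$ be $1$ if $1\leq u+m_j\leq J$, and $0$ otherwise. For $b=(u,v)$,
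\begin{equation}\label{bayes}
p_j\,\bP\{x\text{ is active and }b_j(x)=b\}=p_j\,\frac{c\,\theta^{-u-m_j}}{T}\,\chi_j(u)=\widetilde q_j\,\chi_j(u)\,\xi(b)\ .
\end{equation}

An {\em idle} letter is an element $x=b=(u,v)$ of $B$. Its state is $\rho_x=\pr b$, and its probability is $\xi(b)\big(1-\sum_j\widetilde q_j\chi_j(u)\big)$, which is non-negative by \eqref{round}. Summing \eqref{bayes} over $j$ and $b$ shows that the probabilities of all the letters add up to one. The average over $\zeta$ removes the off-diagonal entries of $\rho_x$, and so \eqref{bayes} also gives
\begin{equation}\label{mean}
\E\,\rho_x=\xi\ .
\end{equation}

Define $f(x)=\theta^s$ if $x$ is active with height $s$, and $f(x)=0$ if $x$ is idle. Define $g(x)=\Tr[\rho_xG]$, so that $0<g\leq\theta^{J+m}$. Then
\begin{equation}\label{fg}
\E f=cJ\ ,\qquad \E g=\Tr[\xi G]=c(J+2m)\ ,
\end{equation}
and for every active $x$,
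\begin{equation}\label{logG}
\Tr[\rho_x\log G]=\sum_{j=1}^dp_j(s-m_j)\log\theta=\log f(x)-\kappa\ .
\end{equation}

\medskip
\noindent{\it Step 3: The states $\sigma$, $\rho^a$ and the maps $\Theta_a$.} Let $a=(x_1,\dots,x_N)$ consist of $N$ independent letters, where $N$ will be taken large with all other parameters fixed. Let $\cH_2=\cK^{\otimes N}$ and $\cH_3=\C^N$. For an operator $X$ on $\cK$, write $X^{(k)}$ for $X$ acting on the $k$th factor of $\cH_2$. Let $\overline G=\sum_kG^{(k)}$, and define
$$\sigma=\sum_{k=1}^N\xi^{\otimes N}G^{(k)}\overline G^{-1}\otimes\pr k\ .$$
All of the operators here are diagonal. Thus $\sigma$ is a faithful state, $\sigma_2=\xi^{\otimes N}$, and
\begin{equation}\label{logsigma}
\log\sigma-\log\sigma_2\otimes\one=\sum_{k=1}^N\big(\log G^{(k)}-\log\overline G\big)\otimes\pr k\ .
\end{equation}
Define
$$\rho^a=\rho_{x_1}\otimes\cdots\otimes\rho_{x_N}\otimes\sum_{k=1}^N\mu_a(k)\pr k\ ,$$
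where $\mu_a(k)=f(x_k)/\sum_if(x_i)$ if at least one letter is active. If all letters are idle, we call $a$ {\em empty}, and put $\mu_a(k)=g(x_k)/\sum_ig(x_i)$.

For empty $a$, let $\Theta_a(X)=\Tr[X]\rho$. Otherwise $\Theta_a$ acts as follows. It measures the third system in the basis $\{|k\rangle\}$, and on obtaining $k$, it traces out all but the $k$th factor of $\cH_2$. If $x_k$ is idle, it returns $\pr{e_d}$. If $x_k$ is active, it applies the CPTP map
$$Y\mapsto V_{x_k}^*YV_{x_k}+\Tr[(\one-V_{x_k}V_{x_k}^*)Y]\,\pr{e_d}\ .$$
For non-empty $a$, the measure $\mu_a$ is supported on the positions of active letters. This proves {\it (a)}.

\medskip
\noindent{\it Step 4: The deficit.} By \eqref{deficit2} and \eqref{logsigma},
\begin{equation}\label{exact}
\delta(\rho^a,\sigma)=\sum_{k=1}^N\mu_a(k)\big(\log\mu_a(k)-\Tr[\rho_{x_k}\log G]\big)+\Tr[\rho_2^a\log\overline G]\ .
\end{equation}
The entropies of the states $\rho_{x_i}$ have canceled, and the right side depends on $\rho$ only through its diagonal.

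If $a$ is empty, $\rho_2^a$ is the projection onto a joint eigenvector of the $G^{(k)}$, and \eqref{exact} equals $0$. Otherwise, by \eqref{logG} and Jensen's inequality,
\begin{equation}\label{defbound}
\delta(\rho^a,\sigma)=\kappa-\log\sum_if(x_i)+\Tr[\rho_2^a\log\overline G]\leq\kappa+\log\frac{\sum_ig(x_i)}{\sum_if(x_i)}\ .
\end{equation}
By \eqref{fg}, the bounded random variable $g-(1+\frac{2m+1}{J})f$ has mean $-c<0$. By Chebyshev's inequality, the event
$$\Omega_N=\Big\{\sum_ig(x_i)\leq\Big(1+\frac{2m+1}{J}\Big)\sum_if(x_i)\Big\}$$
has probability $1-O(1/N)$. On $\Omega_N$ the word $a$ is not empty, because $g>0$. There \eqref{round}, \eqref{defbound} and the choice of $J$ give
$$\delta(\rho^a,\sigma)\leq S(p\|q)+\tfrac23\epsilon\ .$$
For every $a$ we have $\delta(\rho^a,\sigma)\leq\kappa+\log(N\theta^{J+m})$, since $f\geq1$ on active letters. The complement of $\Omega_N$ therefore contributes $O(N^{-1}\log N)$ to the expectation, and {\it (b)} holds for all large $N$.

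\medskip
\noindent{\it Step 5: Arbitrary recovery maps.} Fix $j<d$. Let $Q_x=\pr{b_j(x)}$ if $x$ is active, and $Q_x=0$ if $x$ is idle. By the definition of $\Theta_a$,
\begin{equation}\label{split}
\omega^\sR_{jj}\leq\bP\{a\text{ is empty}\}+\sum_{k=1}^NA_k\ ,\qquad
A_k:=\E\,\Tr\big[(Q_{x_k}^{(k)}\otimes\pr k)\,\sR(\rho_2^a)\big]\ .
\end{equation}
Since $Q_x$ does not depend on the signs $\zeta$, averaging over them gives
$$\E[\rho_x\otimes Q_x]=\sum_{b,b'\in B}W(b,b')\,\pr b\otimes\pr{b'}\ ,$$
where
$$W(b,b')=\sum_{i=1}^dp_i\,\bP\{x\text{ is active},\ b_i(x)=b,\ b_j(x)=b'\}\ .$$
If $b'=b$, only $i=j$ contributes, and $W(b,b)\leq q_j\xi(b)$ by \eqref{bayes}. If $b'\neq b$, only indices $i\neq j$ contribute. Given $s$ and $t_i$, the tag $t_j$ is uniformly distributed over $T-1$ values, and so by \eqref{bayes},
$$W(b,b')\leq\frac{1}{T-1}\sum_{i\neq j}\widetilde q_i\,\xi(b)\leq\frac\epsilon2\,\xi(b)\ .$$
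In either case,
\begin{equation}\label{key}
W(b,b')\leq(q_j+\epsilon/2)\,\xi(b)\ .
\end{equation}
The letters other than $x_k$ are independent of $x_k$, and we average over them using \eqref{mean}:
$$A_k=\sum_{b,b'\in B}W(b,b')\,\Tr\Big[\big(\pr{b'}^{(k)}\otimes\pr k\big)\,\sR\big(\xi^{\otimes(k-1)}\otimes\pr b\otimes\xi^{\otimes(N-k)}\big)\Big]\ .$$
Each of these traces is non-negative because $\sR$ is positive. We may therefore apply \eqref{key} and sum over $b$ and $b'$, to obtain
$$A_k\leq(q_j+\epsilon/2)\,\Tr\big[(\one\otimes\pr k)\,\sR(\xi^{\otimes N})\big]\ .$$
As $\sR$ preserves the trace, $\sum_kA_k\leq q_j+\epsilon/2$. For large $N$, independent of $\sR$, the probability that $a$ is empty is at most $\epsilon/2$. Now {\it (c)} follows from \eqref{split}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In view of \eqref{SBT} and \eqref{BHOS}, it remains to show that if {\it (3)} fails, then so do {\it (1)} and {\it (2)}. Suppose that $\rho$ and $\omega$ are states on $\C^d$, and that $r$ is a number with
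$$\SM(\rho\|\omega)<r<\D(\rho\|\omega)\ .$$
By {\it (D2)}, the set of states $K=\{\omega':\D(\rho\|\omega')\leq r\}$ is compact and convex, and it does not contain $\omega$. Hence there are a self-adjoint matrix $L$ and an $\eta>0$ such that
\begin{equation}\label{sep}
\Tr[L\omega']\geq\Tr[L\omega]+\eta\qquad\text{for all }\omega'\in K\ .
\end{equation}
(If $K$ is empty, take $L=0$ and $\eta=1$.) After adding a multiple of $\one$ to $L$ and rescaling $L$ and $\eta$, we may assume that $0\leq L\leq\one$ and that $0$ is an eigenvalue of $L$.

Let $e_1,\dots,e_d$ be an orthonormal eigenbasis of $L$ with $Le_d=0$, and let $p$ and $q$ be the diagonals of $\rho$ and $\omega$ in this basis. By \eqref{SMdef}, $S(p\|q)<r$. Choose $\epsilon\in(0,1)$ so small that
\begin{equation}\label{choice}
S(p\|q)+\epsilon\leq r\qquad\text{and}\qquad\Tr[L\omega]+d\epsilon<(1-\epsilon)(\Tr[L\omega]+\eta)\ ,
\end{equation}
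and apply Theorem~\ref{real}. By {\it (c)}, every CPTP map $\sR$ satisfies
\begin{equation}\label{upper}
\Tr[L\omega^\sR]=\sum_{j<d}L_{jj}\,\omega^\sR_{jj}\leq\Tr[L\omega]+d\epsilon\ .
\end{equation}

Suppose that {\it (1)} holds. Let $\cH_1$ have an orthonormal basis indexed by $\cA$, and let
$$\gamma=\sum_{a\in\cA}\bP(a)\,\pr a\otimes\rho^a\ .$$
By \eqref{deficit2}, the DPI and {\it (b)},
$$I(\gamma)=S(\gamma_{23})-S(\gamma_2)-\E\big[S(\rho^a)-S(\rho^a_2)\big]=\E\,\delta(\rho^a,\sigma)-\delta(\gamma_{23},\sigma)\leq r\ .$$
Let $\sR$ be the map provided by {\it (1)}. The CPTP map $X\mapsto\sum_a\Theta_a(\langle a|X|a\rangle)$ takes $\gamma$ to $\rho$, and takes $(\id\otimes\sR)(\gamma_{12})$ to $\omega^\sR$. By {\it (D1)}, $\omega^\sR\in K$. Then \eqref{sep} and \eqref{upper} contradict \eqref{choice}.

Suppose that {\it (2)} holds, and let $\sR$ be the map it provides for $\sigma$. By {\it (b)}, with probability at least $1-\epsilon$ we have $\delta(\rho^a,\sigma)\leq r$. For each such $a$, {\it (a)} and {\it (D1)} give $\Theta_a(\sR(\rho_2^a))\in K$. Since $L\geq0$, it follows from \eqref{sep} that $\Tr[L\omega^\sR]\geq(1-\epsilon)(\Tr[L\omega]+\eta)$. Together with \eqref{upper}, this again contradicts \eqref{choice}.
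\end{proof}

\begin{remark}
Only the positivity of $\sR$ was used, so recovery maps that are positive but not completely positive do not allow a larger remainder. Also, if $\D$ is jointly lower semicontinuous, then {\it (1)} and {\it (2)} are no weaker when they are required only for faithful $\gamma$ and $\rho$. Indeed, $I$ and $\delta(\cdot,\sigma)$ are continuous, and the CPTP maps between two given spaces form a compact set.
\end{remark}

\section{Structure of the optimal recovery map}\label{Sec:Struc}

For $L>0$, let
$$\sT_L(X)=\int_0^\infty(L+t)^{-1}X(L+t)^{-1}\,{\rm d}t$$
be the derivative of the logarithm at $L$. This map is completely positive, and self-adjoint for the Hilbert--Schmidt inner product. If $L$ is diagonal with entries $\ell_j$, then
\begin{equation}\label{kernel}
\sT_L(X)_{jk}=\frac{X_{jk}}{\sqrt{\ell_j\ell_k}}\;w\Big(\log\frac{\ell_j}{\ell_k}\Big)\ ,\qquad w(u):=\frac{u/2}{\sinh(u/2)}\ ,\quad w(0):=1\ .
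\end{equation}
Since $\int_\R\beta_0(t)e^{itu/2}\,{\rm d}t=w(u)$, we also have, as observed in \cite{SBT17},
\begin{equation}\label{TL}
\sT_L(X)=\int_\R\beta_0(t)\,L^{-\frac{1+it}{2}}XL^{-\frac{1-it}{2}}\,{\rm d}t\ .
\end{equation}

\begin{lemma}\label{crit}
Let $\rho$ and $\omega$ be states, and let $L>0$ satisfy $\Tr[\omega L]=1$. Then $\SM(\rho\|\omega)\geq\Tr[\rho\log L]$, with equality if and only if $\omega=\sT_L(\rho)$.
\end{lemma}

\begin{proof}
The function of $X$ in \eqref{var} is concave and differentiable on the open cone $X>0$. At $X=L$ its value is $\Tr[\rho\log L]$, and its gradient is $\sT_L(\rho)-\omega$. The point $L$ is a maximizer exactly when this gradient vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique}]
Taking $\rho=\sigma$ in the hypothesis gives $\SM(\sigma\|\sR(\sigma_\cN))=0$, so that $\sR(\sigma_\cN)=\sigma$. Let $L=\sigma_\cN\sigma^{-1}>0$. If the state $\rho$ belongs to $\cN$, then $\rho_\cN=\rho$ and $\delta(\rho,\sigma)=\Tr[\rho\log L]$. The hypothesis and \eqref{var} then give
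\begin{equation}\label{squeeze}
\Tr[\rho\log L]\geq\SM(\rho\|\sR(\rho))\geq\Tr[\rho\log L]+1-\Tr[\sR(\rho)L]\ .
\end{equation}
Thus the affine function $\rho\mapsto\Tr[\sR(\rho)L]-1$ is non-negative on the states in $\cN$. It vanishes at $\sigma_\cN$, since $\Tr[\sigma L]=1$. Being faithful, $\sigma_\cN$ is in the relative interior of this set, and so the function vanishes identically.

By \eqref{squeeze} and Lemma~\ref{crit}, $\sR(\rho)=\sT_L(\rho)$ for all states $\rho\in\cN$. Because $\sigma$ and $\sigma_\cN$ commute, \eqref{TL} coincides with \eqref{twirl}. The states span $\cN$, and hence $\sR=\widetilde\sR_\sigma$.
\end{proof}

\section{Conditional expectations}\label{Sec:Exp}

We use two known facts, both of which are proved in \cite{CV20}. The first is a form of Petz's equality condition: If $\rho$ and $\sigma$ are faithful and $\delta(\rho,\sigma)=0$, then
\begin{equation}\label{petzeq}
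\sigma^{1/2}\rho^{-1/2}=\sigma_\cN^{1/2}\rho_\cN^{-1/2}\in\cN\ .
\end{equation}
The second is due to Accardi and Cecchini \cite{AC82}: If $\sigma\cN\sigma^{-1}\subset\cN$, then $\sigma X\sigma^{-1}=\sigma_\cN X\sigma_\cN^{-1}$ for all $X\in\cN$.

\begin{proof}[Proof of Theorem~\ref{tak}]
Suppose that $\sR$ exists. As before, $\sR(\sigma_\cN)=\sigma$. For states $\rho\in\cN$ define
$$\varphi(\rho)=S(\rho\|\sR(\rho))-\Tr[\rho(\log\sigma_\cN-\log\sigma)]\ .$$
The trace on the right is $\delta(\rho,\sigma)$, and so $\varphi\leq0$. By the joint convexity of $S$, the function $\varphi$ is convex. It vanishes at the relative interior point $\sigma_\cN$, and therefore it vanishes identically. Hence $\rho\mapsto S(\rho\|\sR(\rho))$ is {\em affine} on the states in $\cN$.

Let $\rho\in\cN$ be a faithful state, let $\tau=n^{-1}\one$, and let $Z=\sR(\one)$. Both $\rho$ and $\tau$ dominate a positive multiple of $\sigma_\cN$, so that $\sR(\rho)$ and $\sR(\tau)$ are faithful. Consider the block diagonal states
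$$\widehat\rho=\tfrac12\,(\rho\oplus\tau)\qquad\text{and}\qquad\widehat\sigma=\tfrac12\,(\sR(\rho)\oplus\sR(\tau))$$
on $\C^n\otimes\C^2$. By the affinity just proved, their deficit with respect to the subalgebra $M_n(\C)\otimes\one$ is zero. By \eqref{petzeq}, the two diagonal blocks of $\widehat\sigma^{1/2}\widehat\rho^{-1/2}$ are equal:
$$\sR(\rho)^{1/2}\rho^{-1/2}=Z^{1/2}\ .$$
Thus $Z^{1/2}\rho^{1/2}$ is self-adjoint. It follows that $Z$ commutes with $\rho$, and that $\sR(\rho)=Z\rho$. The faithful states span $\cN$, so $Z$ commutes with $\cN$, and $\sR(X)=ZX$ for all $X\in\cN$. In particular $\sigma=Z\sigma_\cN$. This gives $\sigma\cN\sigma^{-1}=\sigma_\cN\cN\sigma_\cN^{-1}=\cN$ and $\sR=\sR_\sigma$.

Conversely, suppose that $\sigma\cN\sigma^{-1}\subset\cN$. By the second fact above, $Z=\sigma_\cN^{-1}\sigma$ commutes with $\cN$. In particular $\sigma$ commutes with $\sigma_\cN$, so that $Z>0$ and $\sR_\sigma(X)=ZX$. The support of $\rho_\cN$ contains that of $\rho$, and on it
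$$\log\sR_\sigma(\rho_\cN)=\log\rho_\cN+\log Z\ ,\qquad\text{where}\quad\log Z=\log\sigma-\log\sigma_\cN\ .$$
Hence $S(\rho\|\sR_\sigma(\rho_\cN))=\delta(\rho,\sigma)$ for all $\rho$.
\end{proof}

\section{Umegaki and R\'enyi remainders}\label{Sec:Ren}

Lemma~\ref{crit} supplies non-commuting pairs for which $\SM$ is known exactly. Let $p$ and $q$ be strictly positive probability vectors, and put
$$\psi=\sum_j\sqrt{p_j}\,e_j\ ,\qquad\rho=\pr\psi\ ,\qquad L=\diag(p_j/q_j)\ ,\qquad\omega=\sT_L(\rho)\ .$$
By \eqref{kernel}, $\omega$ is a state with diagonal $q$, and $\Tr[\omega L]=1$. Thus
\begin{equation}\label{pairs}
\omega_{jk}=\sqrt{q_jq_k}\;w\Big(\log\frac{p_jq_k}{p_kq_j}\Big)\qquad\text{and}\qquad\SM(\rho\|\omega)=S(p\|q)\ .
\end{equation}

We shall use \eqref{pairs} mainly with $p=(1-x,x)$ and $q=(1-bx,bx)$, where $b>1$ is fixed and $x\to0$. Let
$$\nu=\sqrt b\,w(\log b)=\frac{b\log b}{b-1}\ ,$$
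so that $1<\nu<\sqrt b$. Then $\omega_{12}=\nu\sqrt x\,(1+O(x))$. Therefore
$$\det\omega=(b-\nu^2)x+O(x^2)\qquad\text{and}\qquad\langle\psi,\omega\psi\rangle=1-(1+b-2\nu)x+O(x^2)\ .$$
Let $\lambda$ be the smaller eigenvalue of $\omega$, and let $y$ be the squared overlap of $\psi$ with the corresponding unit eigenvector. Since $\det\omega=\lambda(1-\lambda)$ and $\langle\psi,\omega\psi\rangle=1-\lambda-y(1-2\lambda)$, we find, with errors $O(x^2)$,
\begin{equation}\label{qubitdata}
\lambda\simeq(b-\nu^2)x\ ,\qquad y\simeq(\nu-1)^2x\ ,\qquad\SM(\rho\|\omega)\simeq(b-1-\log b)x\ .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{umegaki}]
By Theorem~\ref{main}, it suffices to show that both $S/\SM$ and $S-\SM$ are unbounded. For the qubit pair above, $S(\rho\|\omega)\geq y\log(1/\lambda)$. By \eqref{qubitdata} this is of order $x\log(1/x)$, while $\SM(\rho\|\omega)$ is of order $x$.

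For the difference, use \eqref{pairs} with $p_j=1/d$ and $q_j$ proportional to $e^{-j}$. Then $\omega_{jk}=\sqrt{q_jq_k}\,w(j-k)$. The matrix $(w(j-k))$ has norm at most $C_0:=\sum_{k\in\Z}w(k)<\infty$, and so $\omega\leq C_0\,\diag(q_j)$. By the operator monotonicity of the logarithm,
$$S(\rho\|\omega)\geq-\frac1d\sum_{j=1}^d\log q_j-\log C_0=\SM(\rho\|\omega)+\log d-\log C_0\ .$$
Now let $d\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{renyi}]
Let $h=(1-\alpha)/z\in(0,1]$ and $Y=\rho^{\frac{\alpha}{2z}}\omega^{\frac{1-\alpha}{2z}}$. Then $hS_{\alpha,z}(\rho\|\omega)=-2\log\|Y\|_{2z}$, and
$$\rho^{1/2}\omega^{1/2}=\rho^{\frac{z-\alpha}{2z}}\,Y\,\omega^{\frac{z-1+\alpha}{2z}}\ .$$
H\"older's inequality with exponents $\frac{2z}{z-\alpha}$, $2z$ and $\frac{2z}{z-1+\alpha}$ gives $\|\rho^{1/2}\omega^{1/2}\|_1\leq\|Y\|_{2z}$. Hence
$$hS_{\alpha,z}\leq-\log F\leq\SM\ .$$
This proves the lower bound in \eqref{cbounds}, and the assertions for $h=1$.

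For the qubit pair above, $\rho$ is pure, and by \eqref{qubitdata},
\begin{equation}\label{azqubit}
S_{\alpha,z}(\rho\|\omega)=-\frac1h\log\big[(1-y)(1-\lambda)^h+y\lambda^h\big]=\Big(b-\nu^2+\frac{(\nu-1)^2}{h}\Big)x+o(x)\ .
\end{equation}
Consequently,
$$\lim_{x\to0}\frac{S_{\alpha,z}(\rho\|\omega)-\SM(\rho\|\omega)}{x}=\Big(\frac1h-1\Big)(\nu-1)^2-2(\nu-1)+\log b\ .$$
Since $\nu\to\infty$ as $b\to\infty$, this is positive for large $b$ whenever $h<1$. By Theorem~\ref{main}, $S_{\alpha,z}$ is then not admissible.

Finally, if $cS_{\alpha,z}$ is admissible, Theorem~\ref{main} and \eqref{azqubit} give $c(\nu-1)^2\leq h(b-1-\log b)$. As $b\to1$, we have $\nu-1\sim\frac12(b-1)$ and $b-1-\log b\sim\frac12(b-1)^2$. Hence $c\leq2h$.
\end{proof}

The examples in Theorem~\ref{qubits} rest on the same logarithm as the first part of Corollary~\ref{umegaki}. The next lemma detects it from a single diagonal entry of the recovered state.

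\begin{lemma}\label{loglem}
Let $e,e'$ be orthonormal vectors, let $0<x\leq1/100$, and let $\psi=\sqrt{1-x}\,e+\sqrt x\,e'$. Let $\rho=\mu\pr\psi+\rho'$ be a state, where $\mu\geq1/3$ and $\rho'\geq0$ annihilates $e$ and $e'$. If $\omega$ is a state with $\langle e',\omega e'\rangle\leq\frac23\mu x$, then $S(\rho\|\omega)\geq\frac1{400}x\log(1/x)$.
\end{lemma}

\begin{proof}
Let $P$ be the projection onto the span of $e$ and $e'$, and let $\mu'=\Tr[P\omega]$. If $\mu'\leq\frac89\mu$, Pinsker's inequality gives $S(\rho\|\omega)\geq2(\mu/9)^2\geq2/729$, which suffices.

Otherwise, the qubit state $\widehat\omega=P\omega P/\mu'$ satisfies $\langle e',\widehat\omega e'\rangle\leq\frac34x$. Applying the DPI to the map $X\mapsto PXP+(\one-P)X(\one-P)$ and discarding non-negative terms,
$$S(\rho\|\omega)\geq\mu\,S(\pr\psi\,\|\,\widehat\omega)\ .$$
The smaller eigenvalue of $\widehat\omega$ is at most $x$. Let $\phi_1e+\phi_2e'$ be a unit eigenvector for the larger one. Then $(1-x)|\phi_2|^2\leq\frac34x$, so that $|\phi_2|\leq0.9\sqrt x$ and $|\phi_1|\geq0.99$. The overlap of $\psi$ with the other eigenvector has modulus
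$$|\phi_1\sqrt x-\phi_2\sqrt{1-x}|\geq0.09\sqrt x\ .$$
Therefore $S(\rho\|\omega)\geq\frac13(0.09)^2x\log(1/x)\geq\frac1{400}x\log(1/x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{qubits}]
For {\it (1)}, let $\psi=\sqrt{1-x}\,|0\rangle+\sqrt x\,|1\rangle$, and let
$$\rho=\pr\psi\otimes\tfrac12\one\ ,\qquad
\sigma=(1-x^2)\pr0\otimes\tfrac12\one+x^2\pr1\otimes\diag(\tfrac14,\tfrac34)\ .$$
By \eqref{deficit2}, $\delta(\rho,\sigma)=\frac x2\log\frac43\leq x$. Moreover,
$$\rho_2=\pr\psi\leq\langle\psi,\sigma_2^{-1}\psi\rangle\,\sigma_2\leq(1+x^{-1})\sigma_2\ .$$
Hence $\sR(\rho_2)\leq(1+x^{-1})\sigma$, and $\langle10|\sR(\rho_2)|10\rangle\leq\frac14(x+x^2)\leq\frac x3$. Apply Lemma~\ref{loglem} with $e=|00\rangle$, $e'=|10\rangle$ and $\mu=1/2$.

For {\it (2)}, let $\Psi=\sqrt{1-x}\,|000\rangle+\sqrt x\,|110\rangle$, and let
$$\gamma=\tfrac13\big(\pr\Psi+\pr{010}+\pr{011}\big)\ .$$
The non-zero eigenvalues of $\gamma_{12}$ are $\frac13$ and $\frac23$, and so $S(\gamma_{123})-S(\gamma_{12})=\frac23\log2$. The marginal $\gamma_{23}$ is diagonal, with weights $\frac{1-x}3$, $\frac{1+x}3$ and $\frac13$ on $|00\rangle$, $|10\rangle$ and $|11\rangle$. Thus $S(\gamma_{23})-S(\gamma_2)\leq\frac{2+x}{3}\log2$, and $I(\gamma)\leq\frac x3\log2\leq x$.

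Let $\omega=(\id\otimes\sR)(\gamma_{12})$ and $r=\langle10|\sR(\pr1)|10\rangle$. Then
$$\langle110|\omega|110\rangle=\tfrac13rx\qquad\text{and}\qquad\langle010|\omega|010\rangle\geq\tfrac23r\ .$$
If $r\leq\frac23$, apply Lemma~\ref{loglem} with $e=|000\rangle$, $e'=|110\rangle$ and $\mu=1/3$. If $r>\frac23$, then $\langle010|(\omega-\gamma)|010\rangle\geq\frac19$, and Pinsker's inequality gives $S(\gamma\|\omega)\geq2/81$, which suffices.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A14} J.~\AA berg, {\em Catalytic coherence}, Phys. Rev. Lett. {\bf 113} (2014), 150402.

\bibitem{AC82} L.~Accardi and C.~Cecchini, {\em Conditional expectations in von Neumann algebras and a theorem of Takesaki}, J. Funct. Anal. {\bf 45} (1982), 245--273.

\bibitem{ADJ17} A.~Anshu, V.~K.~Devabathini and R.~Jain, {\em Quantum communication using coherent rejection sampling}, Phys. Rev. Lett. {\bf 119} (2017), 120506.

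\bibitem{AD15} K.~M.~R.~Audenaert and N.~Datta, {\em $\alpha$-$z$-R\'enyi relative entropies}, J. Math. Phys. {\bf 56} (2015), 022202.

\bibitem{BFT17} M.~Berta, O.~Fawzi and M.~Tomamichel, {\em On variational expressions for quantum relative entropies}, Lett. Math. Phys. {\bf 107} (2017), 2239--2265.

\bibitem{BHOS15} F.~G.~S.~L.~Brand\~ao, A.~W.~Harrow, J.~Oppenheim and S.~Strelchuk, {\em Quantum conditional mutual information, reconstructed states, and state redistribution}, Phys. Rev. Lett. {\bf 115} (2015), 050501.

\bibitem{CV20} E.~A.~Carlen and A.~Vershynina, {\em Recovery map stability for the Data Processing Inequality}, J. Phys. A {\bf 53} (2020), 035204; arXiv:1710.02409.

\bibitem{D86} M.~J.~Donald, {\em On the relative entropy}, Commun. Math. Phys. {\bf 105} (1986), 13--34.

\bibitem{FF18} H.~Fawzi and O.~Fawzi, {\em Efficient optimization of the quantum relative entropy}, J. Phys. A {\bf 51} (2018), 154003.

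\bibitem{FR15} O.~Fawzi and R.~Renner, {\em Quantum conditional mutual information and approximate Markov chains}, Commun. Math. Phys. {\bf 340} (2015), 575--611.

\bibitem{FC95} C.~A.~Fuchs and C.~M.~Caves, {\em Mathematical techniques for quantum communication theory}, Open Syst. Inf. Dyn. {\bf 3} (1995), 345--356.

\bibitem{H13} F.~Hiai, {\em Concavity of certain matrix trace and norm functions}, Linear Algebra Appl. {\bf 439} (2013), 1568--1589.

\bibitem{JRSWW18} M.~Junge, R.~Renner, D.~Sutter, M.~M.~Wilde and A.~Winter, {\em Universal recovery maps and approximate sufficiency of quantum relative entropy}, Ann. Henri Poincar\'e {\bf 19} (2018), 2955--2978.

\bibitem{LW18} K.~Li and A.~Winter, {\em Squashed entanglement, $k$-extendibility, quantum Markov chains, and recovery maps}, Found. Phys. {\bf 48} (2018), 910--924.

\bibitem{LR73} E.~H.~Lieb and M.~B.~Ruskai, {\em Proof of the strong subadditivity of quantum-mechanical entropy}, J. Math. Phys. {\bf 14} (1973), 1938--1941.

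\bibitem{L74} G.~Lindblad, {\em Expectations and entropy inequalities for finite quantum systems}, Commun. Math. Phys. {\bf 39} (1974), 111--119.

\bibitem{P86} D.~Petz, {\em Sufficient subalgebras and the relative entropy of states of a von Neumann algebra}, Commun. Math. Phys. {\bf 105} (1986), 123--131.

\bibitem{RAW26} R.~Rubboli, A.~Arqand and M.~M.~Wilde, {\em Log-Euclidean R\'enyi conditional mutual information}, arXiv:2609.34699.

\bibitem{SCP16} E.~C.~Song, P.~Cuff and H.~V.~Poor, {\em The likelihood encoder for lossy compression}, IEEE Trans. Inf. Theory {\bf 62} (2016), 1836--1849.

\bibitem{SBT17} D.~Sutter, M.~Berta and M.~Tomamichel, {\em Multivariate trace inequalities}, Commun. Math. Phys. {\bf 352} (2017), 37--58.

\bibitem{SR18} D.~Sutter and R.~Renner, {\em Necessary criterion for approximate recoverability}, Ann. Henri Poincar\'e {\bf 19} (2018), 3007--3029.

\bibitem{STH16} D.~Sutter, M.~Tomamichel and A.~W.~Harrow, {\em Strengthened monotonicity of relative entropy via pinched Petz recovery map}, IEEE Trans. Inf. Theory {\bf 62} (2016), 2907--2913.

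\bibitem{T72} M.~Takesaki, {\em Conditional expectations in von Neumann algebras}, J. Funct. Anal. {\bf 9} (1972), 306--321.

\bibitem{W15} M.~M.~Wilde, {\em Recoverability in quantum information theory}, Proc. R. Soc. A {\bf 471} (2015), 20150338.

\bibitem{Y26} T.-H.~Yang, {\em Quantum data processing equality}, arXiv:2609.33815.

\bibitem{Z20} H.~Zhang, {\em From Wigner--Yanase--Dyson conjecture to Carlen--Frank--Lieb conjecture}, Adv. Math. {\bf 365} (2020), 107053.

\end{thebibliography}

\end{document}
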